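# Extreme Bounds Without Normal Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applied researchers often report the range of an estimate across all subsets of control variables. The Bayesian justification for this range, due to Leamer and Chamberlain (1976), needs priors that are normal or scale mixtures of normals. This paper determines exactly which independent priors it covers. The posterior mean lies in the convex hull of the restricted least squares estimates, for every design and outcome, if and only if each prior is symmetric and unimodal about zero. The same bounds govern posterior medians, marginal modes and estimation under any symmetric monotone loss. They extend to hierarchical priors on arbitrary linear restrictions. The argument also bounds credible intervals and sign probabilities, and gives a necessary and sufficient form of Anderson's inequality for Gaussian rectangles.

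**Key Words:** extreme bounds analysis; robust Bayesian analysis; unimodal priors; normal scale mixtures; restricted least squares

## 1 Introduction

Most regressions contain variables that the analyst is unsure about. Keeping such a variable treats every value of its coefficient as equally plausible. Dropping it treats the coefficient as exactly zero. Actual beliefs usually lie in between, and readers differ about them. A common response is to fit every specification and report the smallest and largest estimates of the effect of interest. Versions of this practice include extreme bounds analysis (Leamer 1983; Levine and Renelt 1992) and the specification curve (Simonsohn, Simmons and Nelson 2020).

The range is useful if it contains the conclusions of readers with intermediate beliefs. Leamer and Chamberlain (1976) show that it does when those beliefs are independent normal priors centered at zero: the posterior mean is then a weighted average of the $2^K$ regressions (see also Chamberlain and Leamer 1976). Conditioning on the variances extends this to normal scale mixtures, such as Student and Laplace priors (Andrews and Mallows 1974). There is a similar result for joint posterior *modes*, because a mode typically solves a weighted least squares problem (Leamer 1978; Ben-Tal and Teboulle 1990).

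These arguments say nothing about the posterior mean of a reader who believes that a coefficient is uniform between $-h$ and $h$. More generally, no nondegenerate prior with tails lighter than those of every normal is a normal scale mixture. Robust Bayesian analysis therefore works with the larger class of symmetric unimodal priors. That class is well understood for one parameter (Casella and Berger 1987; Sivaganesan and Berger 1989). With several independent priors, the optimization is no longer linear in the prior; Berger and Moreno (1994) study independence classes in two dimensions. To my knowledge, it has remained open whether the Leamer–Chamberlain bounds hold for this class, and which priors they hold for.

This paper answers both questions. First, I show that the posterior of any contrast satisfies a reflection inequality beyond the extreme bounds. It follows that the set of attainable posterior means is *exactly* the convex hull of the restricted regressions. Second, I show that symmetry and unimodality are necessary among independent priors. Third, I bound credible intervals and the posterior probability of a sign over the whole class. The sign bound is explicit, but I do not show that it is sharp.

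The proofs treat an arbitrary prior factor as a limit of *signed* normal scale mixtures. Inequalities do not survive signed mixing, but identities do. I therefore write each inequality for normal priors as an identity whose terms stay nonnegative for all unimodal factors. The device that makes this work is adding two Gaussian copies to absorb a determinant. It comes from Royen's (2014) proof of the Gaussian correlation inequality, which varies the covariance of a centered vector; here the centers vary. Two extra dimensions play a related role in Brydges and Imbrie (2003) and in Bezdek and Connelly (2002). The latter also interpolate squared distances, as I do.

## 2 A Regression with Two Doubtful Controls

Consider an effect $\theta$ and two control coefficients $\beta_1,\beta_2$. Suppose the least squares estimate of $(\theta,\beta_1,\beta_2)$ is $(2,1,3)$, with known sampling covariance

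$$V=\begin{pmatrix}1&1/2&0\\1/2&1&1/2\\0&1/2&1\end{pmatrix}.$$

**Table 1: Four Specifications**

| Controls dropped | Estimate of $\theta$ | Standard error | $z$-statistic |
|---|---|---|---|
| Neither | $2$ | $1$ | 2.00 |
| First | $3/2$ | $\sqrt{3/4}$ | 1.73 |
| Second | $2$ | $1$ | 2.00 |
| Both | $7/3$ | $\sqrt{2/3}$ | 2.86 |

Give $\theta$ a flat prior. A reader with uniform priors on $|\beta_1|<h_1$ and $|\beta_2|<h_2$ has a correlated, truncated normal posterior. The results below show that this reader's posterior mean of $\theta$ lies in $[3/2,7/3]$ for all $h_1,h_2$. The same is true for any other pair of symmetric unimodal priors.

Symmetry alone is not enough. If $\beta_1=\pm10$ with equal prior probability and $\beta_2$ has a flat prior, the posterior mean is $2+(10\tanh 10-1)/2\approx6.5$.

## 3 Restricted Regressions and Normal Priors

Let $y\sim N(X\beta,\sigma^2I)$ with $\beta\in\mathbb R^p$. The analyst entertains $K$ restrictions $d_k^T\beta=r_k$. Let $D$ have rows $d_k^T$, and let $D_J$ contain the rows in $J\subseteq\{1,\dots,K\}$. A restriction may drop a variable, equate two coefficients, or fix any other contrast, and the restrictions may be linearly dependent. I assume only that $X$ and $D$, stacked, have rank $p$.

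Call $J$ *admissible* if the rows of $D_J$ are linearly independent and $X$ and $D_J$, stacked, have rank $p$. Least squares subject to the restrictions in $J$ then has a unique solution $\hat\beta_J$. For a contrast $\theta=c^T\beta$ with $c\ne0$, define

$$\hat\theta_J=c^T\hat\beta_J,\qquad \underline\theta=\min_J\hat\theta_J,\qquad \bar\theta=\max_J\hat\theta_J,\qquad \mathcal H=\operatorname{conv}\{\hat\beta_J\}.$$

Unless stated otherwise, $J$ ranges over admissible sets.

The normal case rests on one identity. Take $\sigma=1$ and give restriction $k$ prior precision $t_k>0$. The posterior mean $\beta_t$ minimizes

$$Q_t(\beta)=\|y-X\beta\|^2+\sum_kt_k(d_k^T\beta-r_k)^2.$$

Write $\Delta(t)=\det(X^TX+\sum_kt_kd_kd_k^T)$ and $t^J=\prod_{k\in J}t_k$. There are constants $\delta_J>0$, depending only on $X$ and $D$, such that

$$\Delta(t)=\sum_J\delta_Jt^J,\qquad \Delta(t)\,\beta_t=\sum_J\delta_Jt^J\hat\beta_J. \tag{1}$$

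Thus $\beta_t\in\mathcal H$. A product of Laplace factors on the rows of an arbitrary $D$ is a mixture of these priors over $t$ (Goplerud 2021, Theorem 3), so its posterior mean also lies in $\mathcal H$. To go beyond mixtures, I use a further feature of Equation 1: *no $t_k$ appears to a power higher than one.*

## 4 Extreme Bounds for Symmetric Unimodal Priors

This section first treats point estimates and then posterior uncertainty. Appendix A contains all proofs.

### 4.1 Point Estimates

**Definition 1.** *A "factor" is an even function $f:\mathbb R\to[0,\infty]$ that is nonincreasing and right-continuous on $[0,\infty)$. An "elementary prior" imposes a possibly empty set $I$ of linearly independent restrictions exactly. With respect to Lebesgue measure on the resulting affine subspace, it has density*

$$\prod_{k\notin I}f_k(d_k^T\beta-r_k)$$

*for some factors $f_k$, where $0\cdot\infty=0$. A "unimodal product prior" is any mixture of elementary priors.*

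The prior may be improper, but the posterior is always assumed proper. The class contains all independent symmetric unimodal priors on the coefficients, including those with an atom at zero. It also allows any hyperprior on their scales or shapes. In Theorem 1, Corollary 1 and Theorem 2(a), $\sigma$ may be unknown and treated as one of the hyperparameters.

**Theorem 1.** *Under a unimodal product prior, for every $u\ge\bar\theta$ and every Borel set $A\subseteq(0,\infty)$,*

$$P(\theta-u\in A\mid y)\le P(u-\theta\in A\mid y).$$

*For $u\le\underline\theta$ the inequality is reversed.*

In words, the posterior to the right of $u$, folded over at $u$, fits underneath the posterior to the left. No log-concavity is assumed, and the posterior may have several modes between the bounds.

**Corollary 1.** *Under a unimodal product prior:*

*(a) The posterior distribution function of $\theta$ is convex on $(-\infty,\underline\theta)$ and concave on $(\bar\theta,\infty)$.*

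*(b) The interval $[\underline\theta,\bar\theta]$ contains a posterior median of $\theta$.*

*(c) Let $L\ge0$ be nondecreasing. Moving an estimate $a\notin[\underline\theta,\bar\theta]$ to the nearer endpoint does not increase $E[L(|\theta-a|)\mid y]$.*

Applying Theorem 1 to every contrast locates the whole posterior mean. For smooth factors, the weight on each regression is explicit.

**Theorem 2.** *(a) The set of posterior means of $\beta$, over all unimodal product priors for which the mean exists, is exactly $\mathcal H$.*

*(b) Suppose $\sigma$ is known and $X$ has full column rank, and let $V=\sigma^2(X^TX)^{-1}$. Take an elementary prior with $I=\emptyset$ and $f_k(x)=g_k(x^2/2)$, where each $g_k$ is bounded and has a bounded continuous derivative. Then $E[\beta\mid y]=\sum_Jw_J\hat\beta_J/\sum_Jw_J$, where*

$$w_J=\det(D_JVD_J^T)\;E\Big[\prod_{k\in J}\big(-g_k'(S_k)\big)\prod_{k\notin J}g_k(S_k)\Big]\ge0.$$

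*Here $2S_k=(d_k^T\xi_1-r_k)^2+(d_k^T\xi_2)^2+(d_k^T\xi_3)^2$, with independent $\xi_1\sim N(\hat\beta_\emptyset,V)$ and $\xi_2,\xi_3\sim N(0,V)$.*

The formula shows where unimodality enters. Each factor is differentiated at most once, so only the sign of its first derivative matters. Normal scale mixtures constrain the signs of all derivatives of $g_k$, which is far more than is needed.

Among independent priors, the hypothesis cannot be weakened.

**Theorem 3.** *Let $D$ be the identity, $r=0$ and $\sigma=1$. Let the prior be a product of probability measures $\Pi_1,\dots,\Pi_p$ on $\mathbb R$. The following are equivalent:*

*(a) $E[\beta\mid y]\in\mathcal H$ for every $X$ of full column rank and every $y$.*

*(b) Every $\Pi_k$ is symmetric and unimodal about zero.*

### 4.2 Posterior Uncertainty

Now suppose that $\sigma$ is known and $X$ has full column rank. Let $s_J$ be the standard error of $\hat\theta_J$ and let $s=s_\emptyset$, which is the largest of them. Write $\Phi$ for the standard normal distribution function.

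**Theorem 4.** *Under a unimodal product prior, the following hold for $z\ge0$.*

*(a) Each of $P(\theta>\bar\theta+zs\mid y)$ and $P(\theta<\underline\theta-zs\mid y)$ is at most $\Phi(-z)$.*

*(b) If $\hat\theta_J\le zs_J$ for every admissible $J$, then*

$$P(\theta>0\mid y)\le B(z)\,P(\theta<0\mid y),\qquad B(z)=\exp\int_0^z\sqrt{4+x^2}\,dx.$$

By part (a), every reader's equal-tailed 95% credible interval lies within the extreme bounds widened by $1.96s$.

Part (b) limits how sure any reader can be of the sign. Suppose the smallest $z$ satisfying its hypothesis is positive, so that $\Phi(-z)$ is the smallest one-sided $p$-value across specifications. A flat prior on that specification attains this $p$-value. Therefore

$$\frac1{1+B(z)}\;\le\;\inf_{\text{priors}}P(\theta\le0\mid y)\;\le\;\Phi(-z).$$

At $z=1.96$, the two sides are about $0.011$ and $0.025$. For Table 1, they are about $0.0007$ and $0.0021$. As $z\to\infty$, their ratio is asymptotic to $ez/\sqrt{2\pi}$, so the exponential rate is right. For a single normal mean, Casella and Berger (1987) show that the infimum equals the $p$-value. I do not know whether that equality holds in regression.

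## 5 Non-Normal Errors and Marginal Likelihoods

The matrix $X$ in Section 3 may have no rows. An observation with a symmetric unimodal error density can then be entered as a row of $D$, with its outcome as $r_k$. Theorem 2(a) gives the following at once.

**Corollary 2.** *Consider a regression of full column rank with a flat prior and independent errors whose densities are symmetric and unimodal about zero. If the posterior mean (Pitman's estimator) exists, it lies in the convex hull of the exact fits to $p$ observations with linearly independent regressors.*

For normal errors, this is Jacobi's (1841) theorem. For uniform errors, it is a geometric statement. The centroid of a bounded, full-dimensional intersection of slabs lies in the convex hull of the vertices formed by their middle hyperplanes.

Restricted regressions are also extreme for marginal likelihoods. For a prior $\Pi$, put $m(y)=\int e^{-\|y-X\beta\|^2/2\sigma^2}\Pi(d\beta)$. Let $\mathrm{RSS}_J(y)=\|y-X\hat\beta_J\|^2$.

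**Theorem 5.** *Let $r=0$ and let $\sigma$ be known. For every unimodal product prior and all outcomes $y,y'$,*

$$m(y')\le m(y)\,\max_J\exp\Big(\frac{\mathrm{RSS}_J(y)-\mathrm{RSS}_J(y')}{2\sigma^2}\Big).$$

*The flat prior on a maximizing specification gives equality.*

**Corollary 3.** *Let $W\sim N(\mu,\Sigma)$ and $W'\sim N(\mu',\Sigma)$ with $\Sigma$ positive definite. Then*

$$P(|W_k|<h_k\text{ for all }k)\ge P(|W'_k|<h_k\text{ for all }k)$$

*holds for all positive $h_1,\dots,h_p$ if and only if $\mu_J^T\Sigma_{JJ}^{-1}\mu_J\le\mu_J'^T\Sigma_{JJ}^{-1}\mu'_J$ for every nonempty $J$.*

Anderson's (1955) inequality gives this conclusion when $\mu=\lambda\mu'$ with $|\lambda|\le1$. Corollary 3 identifies all pairs of means for which it holds.

## 6 Conclusion

The range of estimates across specifications has had a Bayesian interpretation for priors built from normal distributions. This paper showed that, for independent priors, the interpretation requires exactly symmetry and unimodality. An analyst who reports the range therefore bounds the posterior mean of every reader with such beliefs, whatever their tails. Widening the range by the usual margin of error covers those readers' equal-tailed credible intervals as well. The exact infimum of the posterior sign probability remains to be determined.

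## Appendix A: Proofs of the Theorems

The proofs use four standard facts. Empty determinants equal one, and integration over $\mathbb R^0$ is evaluation.

**R1** (Jacobi 1841, by Cauchy–Binet and Cramer's rule). Let $Z$ have $p$ columns and let $\Omega=\operatorname{diag}(\omega)$, with $\omega\ge0$ and $Z^T\Omega Z$ invertible. Let $b=(Z^T\Omega Z)^{-1}Z^T\Omega v$. Summing over sets $E$ of $p$ linearly independent rows,

$$\det(Z^T\Omega Z)=\sum_E\omega^E(\det Z_E)^2,\qquad \det(Z^T\Omega Z)\,b=\sum_E\omega^E(\det Z_E)^2Z_E^{-1}v_E.$$

**R2.** Let $Q(x)=q+(x-b)^TH(x-b)$ on $\mathbb R^d$ with $H$ positive definite. Then $\int e^{-Q/2}=(2\pi)^{d/2}(\det H)^{-1/2}e^{-q/2}$. If $H_0$ is $H$ without its first row and column, the minimum of $Q$ with $x_1$ fixed is $q+(x_1-b_1)^2\det H/\det H_0$.

**R3.** Suppose $X$ has full column rank. Let $V=\sigma^2(X^TX)^{-1}$ and $M_J=VD_J^T(D_JVD_J^T)^{-1}$. Then $\hat\beta_J=\hat\beta_\emptyset-M_J(D_J\hat\beta_\emptyset-r_J)$. Its covariance is $V_J=V-M_JD_JV\preceq V$, and $s_J^2=c^TV_Jc$.

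**R4.** A measure on $[0,\infty)$ is determined by its Laplace transform if that transform is finite on $(0,\infty)$. A weak limit of distributions that are unimodal about zero is unimodal about zero.

To obtain Equation 1, apply R1 with $Z$ stacking $X$ and $D$, with $v$ stacking $y$ and $r$, and with weights $1$ and $t_k$. Group the sets $E$ by the set $J$ of rows they take from $D$. Exactly the admissible $J$ occur. This gives Equation 1 with some vectors $b_J$ in place of $\hat\beta_J$. Each $b_J$ is an average of exact fits, so $D_Jb_J=r_J$.

Now set $t_k=0$ for $k\notin J$ and let $t_k=\tau\to\infty$ for $k\in J$. The leading coefficients in $\tau$ show that $\beta_t\to b_J$. Also,

$$\|y-X\beta_t\|^2\le Q_t(\beta_t)\le Q_t(\hat\beta_J)=\|y-X\hat\beta_J\|^2.$$

So $b_J$ solves the restricted problem, and $b_J=\hat\beta_J$.

### A.1 Two Lemmas

In this subsection, $J$ ranges over all subsets of $\{1,\dots,K\}$. The first lemma passes from normal factors to general ones.

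**Lemma 1.** *Let $\mu_1,\mu_2,\nu$ be measures on $[0,\infty)^K$ with finite Laplace transforms on $(0,\infty)^K$. Suppose there are real numbers $\alpha_J$ such that*

$$\int e^{-t\cdot x}d\mu_1-\int e^{-t\cdot x}d\mu_2=\sum_J\alpha_Jt^J\int e^{-t\cdot x}d\nu\qquad\text{for all }t\in(0,\infty)^K.$$

*Then, for continuously differentiable $g_k$ with compact support in $[0,\infty)$,*

$$\int\prod_kg_k(x_k)\,d\mu_1-\int\prod_kg_k(x_k)\,d\mu_2=\sum_J\alpha_J\int\prod_{k\in J}\big(-g_k'(x_k)\big)\prod_{k\notin J}g_k(x_k)\,d\nu. \tag{2}$$

*Proof.* The hypothesis is Equation 2 for $g_k(x)=e^{-t_kx}$. Both sides are linear in each $g_k$. Hence Equation 2 holds whenever $g_k(x)=e^{-x}P_k(e^{-x})$ for polynomials $P_k$.

Given a compactly supported $g$, set $G(w)=g(-\log w)/w$. This function vanishes near zero and belongs to $C^1[0,1]$. By the Weierstrass theorem, there are polynomials $P_n\to G$ in $C^1[0,1]$. Then $g_n(x)=e^{-x}P_n(e^{-x})$ satisfies

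$$|g_n(x)-g(x)|+|g_n'(x)-g'(x)|\le\varepsilon_ne^{-x},\qquad\varepsilon_n\to0.$$

Approximate each $g_k$ in this way. Every integrand in Equation 2 is bounded by a constant times $e^{-\sum_kx_k}$, so dominated convergence applies. ∎

The second lemma compares two integrals that differ only in their centers and in a constant.

**Lemma 2.** *Let $R,\tilde R$ be quadratic polynomials on $\mathbb R^d$ with the same quadratic part $\gamma^TN\gamma$, where $N\succeq0$. Let $e_k,\tilde e_k$ be affine functions with the same linear part $a_k^T\gamma$. For $t\in(0,\infty)^K$, assume that $H_t=N+\sum_kt_ka_ka_k^T$ is positive definite, and define*

$$q_t=\min\Big(R+\sum_kt_ke_k^2\Big),\qquad \tilde q_t=\min\Big(\tilde R+\sum_kt_k\tilde e_k^2\Big).$$

*Suppose that $(\tilde q_t-q_t)\det H_t=\sum_J\alpha_Jt^J$ with every $\alpha_J\ge0$. Then, for all factors $f_k$,*

$$\int e^{-R/2}\prod_kf_k(e_k)\,d\gamma\;\ge\;\int e^{-\tilde R/2}\prod_kf_k(\tilde e_k)\,d\gamma.$$

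*Proof.* Let $\mu_1$ be the image of $e^{-R/2}d\gamma$ under $\gamma\mapsto(e_k(\gamma)^2/2)_k$. Define $\mu_2$ in the same way from $\tilde R$ and $\tilde e_k$. By R2, the difference of their Laplace transforms is $(2\pi)^{d/2}(\det H_t)^{-1/2}(e^{-q_t/2}-e^{-\tilde q_t/2})$. Since

$$e^{-q/2}-e^{-\tilde q/2}=\frac{\tilde q-q}{2}\int_0^1e^{-[\lambda q+(1-\lambda)\tilde q]/2}d\lambda,$$

this difference equals $\Psi(t)\sum_J\alpha_Jt^J$, where

$$\Psi(t)=\frac{(2\pi)^{d/2}}{2(\det H_t)^{3/2}}\int_0^1e^{-[\lambda q_t+(1-\lambda)\tilde q_t]/2}d\lambda.$$

I claim that $\Psi$ is the Laplace transform of a positive measure. On $(0,1)\times(\mathbb R^d)^3$, take the measure

$$\frac{[\lambda(1-\lambda)]^{d/2}}{2(2\pi)^d}\exp\Big(-\frac{\lambda R(\gamma_1)+(1-\lambda)\tilde R(\gamma_2)+\gamma_3^TN\gamma_3}{2}\Big)\,d\lambda\,d\gamma_1\,d\gamma_2\,d\gamma_3.$$

Let $\nu$ be its image under

$$x_k=\tfrac12\big[\lambda e_k(\gamma_1)^2+(1-\lambda)\tilde e_k(\gamma_2)^2+(a_k^T\gamma_3)^2\big].$$

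For fixed $\lambda$, the integral of $e^{-t\cdot x}$ splits into three Gaussian integrals. Their matrices are $\lambda H_t$, $(1-\lambda)H_t$ and $H_t$, and their minima are $\lambda q_t$, $(1-\lambda)\tilde q_t$ and $0$. So R2 gives $\int e^{-t\cdot x}d\nu=\Psi(t)$.

Lemma 1 now applies. If the $g_k$ in Equation 2 are nonnegative and nonincreasing, every term on its right side is nonnegative. Thus $\int\prod_kg_k\,d\mu_1\ge\int\prod_kg_k\,d\mu_2$ for such smooth, compactly supported $g_k$.

For general factors, set $g_k(x)=f_k(\sqrt{2x})$. Let $\rho$ be a smooth probability density with compact support in $(0,1)$. Let $\chi\ge0$ be smooth, nonincreasing and compactly supported on $[0,\infty)$, with $\chi(0)=1$. Define

$$g_{k,n}(x)=\chi(x/n)\int_0^1\min\{n,\,g_k(x+w/n)\}\,\rho(w)\,dw.$$

These functions are smooth, nonnegative, nonincreasing and compactly supported. By right-continuity, they increase to $g_k$ everywhere as $n\to\infty$. Monotone convergence completes the proof. ∎

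### A.2 Proof of Theorem 1

I begin with two reductions that are also used later.

First, the posterior under a mixture is a mixture of the component posteriors, and the claimed inequality is preserved by mixing. So it suffices to treat one elementary prior and one value of $\sigma$. Dividing $X$ and $y$ by $\sigma$ changes no $\hat\beta_J$, so take $\sigma=1$.

Second, write the subspace of exact restrictions as $\beta=\beta_0+U\eta$, where the columns of $U$ are a basis of $\ker D_I$. The model for $\eta$ has design $XU$ and restriction vectors $U^Td_k$ for $k\notin I$. It again satisfies the rank assumption. A set $J$ is admissible for it exactly when $I\cup J$ is admissible originally, and the two give the same fit. If $U^Tc=0$, then $\theta$ is constant and equals some $\hat\theta_{I\cup J}\le u$, so the claim is trivial. Otherwise, pass to the smaller model. Thus we may assume $I=\emptyset$.

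After an invertible linear change of coordinates, write $\beta=(\theta,\gamma)$ with $\gamma\in\mathbb R^{p-1}$. The unnormalized posterior density of $\theta$ is

$$F(\theta)=\int e^{-\|y-X\beta\|^2/2}\prod_kf_k(d_k^T\beta-r_k)\,d\gamma.$$

Fix $w>0$. The integrals $F(u-w)$ and $F(u+w)$ have the form of the two sides of Lemma 2, with $d=p-1$. There, $H_t$ is the $\gamma\gamma$ block of $X^TX+\sum_kt_kd_kd_k^T$. Let $\theta_t$ be the first coordinate of $\beta_t$. By R2 and Equation 1,

$$\begin{aligned}(\tilde q_t-q_t)\det H_t&=\Delta(t)\big[(u+w-\theta_t)^2-(u-w-\theta_t)^2\big]\\&=4w\,\Delta(t)(u-\theta_t)\\&=4w\sum_J\delta_J(u-\hat\theta_J)\,t^J.\end{aligned}$$

All coefficients are nonnegative when $u\ge\bar\theta$. Lemma 2 therefore gives

$$F(u+w)\le F(u-w)\qquad\text{for }u\ge\bar\theta,\ w>0. \tag{3}$$

This step does not use propriety of the posterior. Integrating over $w\in A$ and normalizing proves the claim. Replacing $c$ by $-c$ gives the claim for $u\le\underline\theta$. ∎

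#### A.2.1 Proof of Corollary 1

It suffices to treat the upper bound.

(a) For $\bar\theta\le a<b$, Equation 3 with $u=(a+b)/2$ gives $F(b)\le F(a)$. So each component's distribution function is concave on $(\bar\theta,\infty)$, and so is any mixture of them.

(b) Theorem 1 with $u=\bar\theta$ and $A=(0,\infty)$ gives $P(\theta>\bar\theta\mid y)\le1/2$. So if some median exceeds $\bar\theta$, then $\bar\theta$ is also a median.

(c) For $a>\bar\theta$, put $u=(a+\bar\theta)/2$ and $\ell=(a-\bar\theta)/2$. Suppose first that $L$ is bounded. The function $h(w)=L(|w+\ell|)-L(|w-\ell|)$ is odd, and it is nonnegative for $w>0$. Theorem 1 gives

$$E[L(|\theta-\bar\theta|)\mid y]-E[L(|\theta-a|)\mid y]=E[h(\theta-u)\mid y]\le0.$$

For unbounded $L$, apply this to $\min(L,n)$ and let $n\to\infty$. ∎

### A.3 Proof of Theorem 2

(a) Theorem 1 gives $E[(\theta-\bar\theta)_+\mid y]\le E[(\bar\theta-\theta)_+\mid y]$. Hence $c^TE[\beta\mid y]\le\max_Jc^T\hat\beta_J$ for every $c$. By the separating hyperplane theorem, the mean lies in $\mathcal H$.

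Conversely, Lebesgue measure on $\{D_J\beta=r_J\}$ is an elementary prior. For admissible $J$ and fixed $\sigma$, it has a finite positive marginal likelihood $m_J$, and its posterior mean is $\hat\beta_J$. Given any probabilities $\pi_J$, mix these priors with weights $\pi_J/m_J$. The posterior mean is then $\sum_J\pi_J\hat\beta_J$.

(b) Rescale so that $\sigma=1$, which leaves $V$ unchanged. Put $\kappa_J=\det(D_JVD_J^T)$. Expanding in principal minors,

$$\frac{\Delta(t)}{\det X^TX}=\det\big(I+\operatorname{diag}(t)DVD^T\big)=\sum_J\kappa_Jt^J.$$

So $\delta_J=\kappa_J\det X^TX$. Let $T_k=(d_k^T\xi_1-r_k)^2/2$. Integrating out $\xi_2$ and $\xi_3$ gives $Ee^{-t\cdot S}=Ee^{-t\cdot T}/\sum_J\kappa_Jt^J$. Also, $E[\xi_1e^{-t\cdot T}]=\beta_tEe^{-t\cdot T}$. With Equation 1, these become

$$Ee^{-t\cdot T}=\sum_J\kappa_Jt^J\,Ee^{-t\cdot S},\qquad E[\xi_1e^{-t\cdot T}]=\sum_J\kappa_J\hat\beta_J\,t^J\,Ee^{-t\cdot S}.$$

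Apply Lemma 1 with $\nu$ the law of $S$. For the second identity, split each coordinate of $\xi_1$ into its positive and negative parts. For compactly supported $g_k$, this gives

$$E\prod_kg_k(T_k)=\sum_Jw_J,\qquad E\Big[\xi_1\prod_kg_k(T_k)\Big]=\sum_Jw_J\hat\beta_J.$$

For the $g_k$ in the theorem, apply this to $g_k(x)\chi(x/n)$ and use dominated convergence. The posterior mean is the ratio of the two left sides. ∎

### A.4 Proof of Theorem 3

A symmetric unimodal distribution consists of an atom at zero and a density that is a factor. A product of such distributions is therefore a finite mixture of elementary priors. Its posterior mean exists when $X$ has full column rank, so (b) implies (a) by Theorem 2.

Now assume (a), and take $X$ to be $\tau^{-1}$ times the identity. The posterior factorizes across coordinates. Write $x=\tau y_k$ for the least squares estimate of $\beta_k$. Then (a) says that $E[\beta_k\mid x]$ lies between $0$ and $x$.

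At $x=0$, this gives $\int be^{-b^2/2\tau^2}\Pi_k(db)=0$ for every $\tau>0$. Consider the restrictions of $|b|\,\Pi_k(db)$ to the two half-lines. By R4, they have the same image under $b\mapsto b^2$. Hence $\Pi_k$ is symmetric.

Let $m_\tau$ be the density of $\Pi_k*N(0,\tau^2)$. Differentiating under the integral gives $E[\beta_k\mid x]=x+\tau^2m_\tau'(x)/m_\tau(x)$. Therefore $xm_\tau'(x)\le0$ for all $x$, so $m_\tau$ is unimodal about zero. Letting $\tau\to0$ and using R4 shows that $\Pi_k$ is unimodal about zero. ∎

### A.5 Proof of Theorem 4

Use the reductions in Section A.2. A component in which $\theta$ is constant has $\theta=\hat\theta_J$ and $s_J=0$ for some $J$, so it satisfies both claims. Otherwise, let $F$ be the unnormalized density defined there.

For $\kappa\in\mathbb R$, replace $y$ by $y-\kappa XVc$. This multiplies $F(\theta)$ by a constant times $e^{-\kappa\theta}$. By R3, it changes $\hat\theta_J$ to $\hat\theta_J-\kappa s_J^2$. Equation 3 for the new outcome gives, for $a<b$,

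$$F(b)\le e^{\kappa(b-a)}F(a)\quad\text{whenever}\quad\hat\theta_J\le\frac{a+b}2+\kappa s_J^2\ \text{ for all }J. \tag{4}$$

(a) Let $\bar\theta\le a<b$ and take $\kappa=-[(a+b)/2-\bar\theta]/s^2$. The condition in Equation 4 holds because $\kappa\le0$ and $s_J\le s$. The conclusion says that $F(x)e^{(x-\bar\theta)^2/2s^2}$ is nonincreasing on $[\bar\theta,\infty)$.

So, given $\theta>\bar\theta$, the variable $(\theta-\bar\theta)/s$ has a nonincreasing likelihood ratio with respect to the half-normal distribution. It is therefore stochastically smaller than a half-normal. Since $P(\theta>\bar\theta\mid y)\le1/2$,

$$P(\theta>\bar\theta+zs\mid y)\le2\Phi(-z)\,P(\theta>\bar\theta\mid y)\le\Phi(-z).$$

The lower tail follows by replacing $c$ with $-c$.

(b) Fix $\lambda\in(0,1)$ and $b>0$. Put $a=-\lambda b$, $u=(a+b)/2>0$ and $\kappa=z^2/(4u)$. The arithmetic–geometric mean inequality gives $\hat\theta_J\le zs_J\le u+\kappa s_J^2$. By Equation 4,

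$$F(b)\le\exp\Big(\frac{z^2(1+\lambda)}{2(1-\lambda)}\Big)F(-\lambda b).$$

Integrating over $b>0$ gives

$$P(\theta>0\mid y)\le\frac1\lambda\exp\Big(\frac{z^2(1+\lambda)}{2(1-\lambda)}\Big)P(\theta<0\mid y).$$

For $z>0$, choose $\lambda=e^{-2v}$ with $2\sinh v=z$. The logarithm of the constant is then $2v+\sinh2v=\int_0^z\sqrt{4+x^2}\,dx$. For $z=0$, let $\lambda\to1$. ∎

### A.6 Proof of Theorem 5

The inequality is linear in the prior. As in Section A.2, it suffices to take an elementary prior with $I=\emptyset$ and $\sigma=1$.

Because $r=0$, the normal equations give $\min Q_t=y^Ty-y^TX\beta_t$ and $\mathrm{RSS}_J(y)=y^Ty-y^TX\hat\beta_J$. Equation 1 then implies

$$\Delta(t)\min Q_t=\sum_J\delta_Jt^J\,\mathrm{RSS}_J(y).$$

Let $a=\max_J[\mathrm{RSS}_J(y)-\mathrm{RSS}_J(y')]$. Apply Lemma 2 with $R=\|y-X\beta\|^2$, $\tilde R=\|y'-X\beta\|^2+a$ and $e_k=\tilde e_k=d_k^T\beta$. The coefficients are $\delta_J[\mathrm{RSS}_J(y')+a-\mathrm{RSS}_J(y)]\ge0$. Hence $m(y)\ge e^{-a/2}m(y')$.

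Under the flat prior on specification $J$, R2 shows that $m(y)$ is a constant times $e^{-\mathrm{RSS}_J(y)/2}$. This gives the equality case. ∎

#### A.6.1 Proof of Corollary 3

Take $\sigma=1$, $X=\Sigma^{-1/2}$, $y=X\mu$ and $y'=X\mu'$. Let $D$ be the identity and let $f_k$ be the indicator of $(-h_k,h_k)$. The two probabilities are the same constant multiple of $m(y)$ and $m(y')$. By R3, $\mathrm{RSS}_J(y)=\mu_J^T\Sigma_{JJ}^{-1}\mu_J$, which is zero for $J=\emptyset$. Theorem 5 gives sufficiency.

For necessity, let $h_k\to\infty$ for $k\notin J$. Then divide by $\prod_{k\in J}2h_k$ and let these widths tend to zero. The density of $W_J$ at zero is thus at least that of $W'_J$, which is the stated condition. ∎
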